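\documentclass[a4paper,11pt]{amsart}

\usepackage{a4wide, amsmath, amsfonts, amssymb, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\eps}{\varepsilon}

\title{Sobolev rough paths and control functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Liu, Pr\"omel and Teichmann that the It\^o--Lyons map is locally Lipschitz continuous on the space of Sobolev rough paths, for every regularity $\alpha\in(0,1)$ and integrability $p\in(1/\alpha,\infty)$. We write down a single control function which dominates two rough paths and their rescaled difference, and which is itself of Sobolev regularity. The theorem follows by integrating the textbook stability estimate for rough differential equations. The mixed H\"older-variation distance in the original statement is not needed.
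\end{abstract}

\maketitle

\section{Introduction}

The theory of rough paths, due to T.~Lyons~\cite{Lyons1998}, solves differential equations
\begin{equation}\label{eq:RDE}
  \mathrm{d}Y_t=V(Y_t)\dd\X_t,\qquad Y_0=y_0,\qquad t\in[0,1],
\end{equation}
in which the signal $\X$ is an irregular path in $\R^d$ together with its first few iterated integrals. The solution depends in a locally Lipschitz way on $y_0$, $V$ and $\X$. This dependence, the \textit{It\^o--Lyons map}, is classically estimated in terms of a \textit{control function}, that is, a super-additive gauge $\omega(s,t)$ for the increments of $\X$. Suitable choices of $\omega$ give continuity in H\"older and in variation distances \cite{Friz2010}, and on a scale of Besov--Nikolskii type between the two \cite{Friz2018}.

For the fractional Sobolev spaces $W^\alpha_p$ the obvious choice, built from the $1/\alpha$-variation, loses regularity. After a treatment of the case $\alpha>1/3$ with paracontrolled distributions in~\cite{Promel2016}, Liu, Pr\"omel and Teichmann \cite[Theorem~5.1]{Liu2021} proved local Lipschitz continuity for all $\alpha>1/p$. They go back into the proof of the classical estimate and refine it so that it involves two gauges, one of which is not super-additive. They then use the discrete characterization of Sobolev spaces from \cite{Liu2020} and embedding results from \cite{Friz2018}. Their bound contains a mixed H\"older-variation distance in addition to the Sobolev distance.

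Two other approaches have been developed since. Friz and Seeger \cite{Friz2022} rebuild rough integration and the fixed point argument from a Besov sewing lemma. They obtain Lipschitz estimates on the whole Besov scale, with no auxiliary distance; see \cite{Gupta2026} for a weighted version. Friz, Kern and Zorin-Kranich \cite{Friz2024} deduce Besov estimates from variation estimates. Having found the existing variation estimates too coarse for their purposes, they prove new localized ones. In the rough case these are for level-two rough paths, a fixed vector field and short times.

The purpose of this note is to show that, for the theorem of \cite{Liu2021}, no new estimate on differential equations is required at any level. For $\beta$ slightly smaller than $\alpha$ we construct a control function $\omega$ such that $\omega^\beta$ dominates both signals and their rescaled difference, and such that
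\begin{equation*}
  \iint_{s<t}\frac{\omega(s,t)^{\beta p}}{(t-s)^{\alpha p+1}}\dd s\dd t<\infty .
\end{equation*}
The kernel has the exponent $\alpha$, so lowering the exponent of the control function costs no regularity. The classical estimate, used exactly as stated in \cite{Friz2010}, bounds the increments of $Y^1-Y^2$ by a multiple of $\omega^\beta$, and it only remains to integrate. Besides that estimate we quote only the Garsia--Rodemich--Rumsey inequality and the equivalence of homogeneous norms. No result of \cite{Liu2021,Liu2020,Friz2018,Friz2022,Friz2024} is used.

The closest earlier work is \cite{Friz2024}, where two of the underlying ideas already appear. The first is that the local $q$-variation of a path has the Besov regularity of the path when $q>1/\alpha$ \cite[Theorem~1.1]{Friz2024}. The second is that differences of level-two rough paths can be viewed as increments in a metric group. Proposition~\ref{prop:control} and Lemma~\ref{lem:pair} are elementary counterparts of these facts, the latter for an arbitrary level. Absorbing a normalized difference into the control function is a device used in \cite{Friz2018,Liu2021}. Our contribution is the explicit control function, with its direct proof, and the observation that it makes the textbook estimate sufficient. We do not address the further results of \cite{Friz2022,Friz2024} on general Besov spaces and controlled remainders.

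\medskip
\noindent{\bf Organization of the paper:} Section~\ref{sec:setting} fixes the notation and states the three quoted results. The control function is constructed in Section~\ref{sec:control}. Section~\ref{sec:ito} contains the main theorem and its proof.

\section{Sobolev rough paths and rough differential equations}\label{sec:setting}

Throughout, we fix dimensions $d,e$ and exponents $\alpha\in(0,1)$ and $p\in(1/\alpha,\infty)$. We denote the integer part of $r$ by $[r]$ and set $N:=[1/\alpha]$. All constants may depend on $d,e,\alpha,p$, and $\lesssim$ denotes an inequality up to such a constant. Further dependencies are shown as subscripts.

Let $\Delta:=\{(s,t):0\le s\le t\le 1\}$. A \textit{control function} is a continuous map $\omega\colon\Delta\to[0,\infty)$ which vanishes on the diagonal and satisfies $\omega(s,u)+\omega(u,t)\le\omega(s,t)$ for $s\le u\le t$. We call $D\colon\Delta\to[0,\infty)$ \textit{sub-additive} if $D(s,t)\le D(s,u)+D(u,t)$ for $s\le u\le t$.

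For a metric space $(E,d_E)$, the space $W^\alpha_p([0,1];E)$ consists of the continuous paths $f$ with
\begin{equation*}
  \|f\|_{W^\alpha_p}:=\bigg(\iint_{[0,1]^2}\frac{d_E(f_u,f_v)^p}{|v-u|^{\alpha p+1}}\dd u\dd v\bigg)^{1/p}<\infty .
\end{equation*}
We use the Garsia--Rodemich--Rumsey inequality in the form of \cite[Corollary~A.2]{Friz2010}: for $\beta\in(1/p,1)$, every continuous $f\colon[0,1]\to E$ and all $s<t$,
\begin{equation}\label{eq:GRR}
  d_E(f_s,f_t)^p\lesssim_\beta (t-s)^{\beta p-1}\iint_{[s,t]^2}\frac{d_E(f_u,f_v)^p}{|v-u|^{\beta p+1}}\dd u\dd v .
\end{equation}

Let $G^N(\R^d)$ be the free nilpotent group of step $N$, and let $\pi_k$ be the projection onto $(\R^d)^{\otimes k}$. Tensors carry the Euclidean norm, so that $|g\otimes h|=|g||h|$. The group is equipped with the Carnot--Carath\'eodory metric $d_{cc}(g,h)=\|g^{-1}\otimes h\|_{cc}$. By \cite[Theorem~7.44]{Friz2010} there is a constant $c\ge1$ such that
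\begin{equation}\label{eq:norms}
  c^{-1}\|g\|_{cc}\le\max_{1\le k\le N}|\pi_k(g)|^{1/k}\le c\,\|g\|_{cc},\qquad g\in G^N(\R^d).
\end{equation}
A \textit{Sobolev rough path} is an element $\X$ of $W^\alpha_p([0,1];G^N(\R^d))$. Its increments $\X_{s,t}:=\X_s^{-1}\otimes\X_t$ satisfy Chen's relation $\X_{s,t}=\X_{s,u}\otimes\X_{u,t}$. For paths in $\R^e$ we write $Y_{s,t}:=Y_t-Y_s$.

Let $\cD$ be the family of dyadic intervals $[(i-1)2^{-j},i2^{-j}]$ with $j\ge0$ and $1\le i\le 2^j$. For $J=[u,v]$ we abbreviate $|J|:=v-u$, $\X_J:=\X_{u,v}$ and $D(J):=D(u,v)$. For $D\colon\Delta\to[0,\infty)$ we set
\begin{equation*}
  \|D\|_{\cD}:=\Big(\sum_{J\in\cD}|J|^{1-\alpha p}D(J)^p\Big)^{1/p}.
\end{equation*}
The \textit{inhomogeneous Sobolev distance} of \cite{Liu2021} is
\begin{equation*}
  \hat\rho_{W^\alpha_p}(\X^1,\X^2):=\sum_{k=1}^N\Big(\sum_{J\in\cD}|J|^{1-\alpha p}\,|\pi_k(\X^1_J-\X^2_J)|^{p/k}\Big)^{k/p}.
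\end{equation*}

We write $\Lip^\gamma$ for the maps $V\colon\R^e\to\mathcal L(\R^d;\R^e)$ which are $\gamma$-Lipschitz in Stein's sense. Solutions of \eqref{eq:RDE} are understood as in \cite[Definition~10.17]{Friz2010}. Thus, if $\X$ is a continuous $G^{[q]}(\R^d)$-valued path of finite $q$-variation, a solution is a uniform limit of solutions driven by paths of bounded variation whose step-$[q]$ signatures converge uniformly to $\X$ and are bounded in $q$-variation. The classical stability estimate reads as follows.

\begin{theorem}[{\cite[Theorem~10.26]{Friz2010}}]\label{thm:classical}
  Let $1\le q<\gamma$, let $\eps,l,M>0$, and let $\omega$ be a control function with $\omega(0,1)\le M$. Suppose that the continuous paths $\X^1,\X^2\colon[0,1]\to G^{[q]}(\R^d)$ satisfy
  \begin{equation*}
    \|\X^i_{s,t}\|_{cc}\le\omega(s,t)^{1/q}\quad\text{and}\quad|\pi_k(\X^1_{s,t}-\X^2_{s,t})|\le\eps\,\omega(s,t)^{k/q}
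  \end{equation*}
  for $(s,t)\in\Delta$, $i=1,2$ and $1\le k\le[q]$. Let $y^i_0\in\R^e$ and $|V^i|_{\Lip^\gamma}\le l$. Then \eqref{eq:RDE} with the data $(y^i_0,V^i,\X^i)$ has a unique solution $Y^i$, and
  \begin{equation*}
    |Y^1_{s,t}-Y^2_{s,t}|\lesssim_{q,\gamma,l,M}\big(|V^1-V^2|_{\Lip^{\gamma-1}}+|y^1_0-y^2_0|+\eps\big)\,\omega(s,t)^{1/q},\qquad (s,t)\in\Delta .
  \end{equation*}
\end{theorem}

\section{Control functions of Sobolev type}\label{sec:control}

We first bound the dyadic sum by the Sobolev integral. This is one half of \cite[Theorem~2.2]{Liu2020}, and it has a quick direct proof.

\begin{lemma}\label{lem:dyadic}
  If $f\in W^\alpha_p([0,1];E)$ and $D(s,t):=d_E(f_s,f_t)$, then $\|D\|_{\cD}\lesssim\|f\|_{W^\alpha_p}$.
\end{lemma}

\begin{proof}
  Let $\beta$ be the midpoint of $(1/p,\alpha)$ and $\kappa:=(\alpha-\beta)p>0$. Applying \eqref{eq:GRR} on each $J\in\cD$ gives
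  \begin{equation*}
    \|D\|_{\cD}^p\lesssim\iint_{[0,1]^2}\frac{d_E(f_u,f_v)^p}{|v-u|^{\beta p+1}}\sum_{J\in\cD:\ u,v\in J}|J|^{-\kappa}\dd u\dd v .
  \end{equation*}
  Two points $u\neq v$ lie together in at most one dyadic interval of each length, and this length is at least $|v-u|$. Hence the inner sum is $\lesssim|v-u|^{-\kappa}$, which proves the claim.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{prop:control}
  Let $\beta\in(1/p,\alpha]$, and let $D\colon\Delta\to[0,\infty)$ be continuous, sub-additive and zero on the diagonal, with $\|D\|_{\cD}<\infty$. Then there is a control function $\omega$ such that
  \begin{equation}\label{eq:domination}
    D\le\omega^\beta\quad\text{on }\Delta\qquad\text{and}\qquad\omega(0,1)^\beta\lesssim_\beta\|D\|_{\cD}.
  \end{equation}
  If $\beta<\alpha$, then in addition
  \begin{equation}\label{eq:integrability}
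    \iint_\Delta\frac{\omega(s,t)^{\beta p}}{(t-s)^{\alpha p+1}}\dd s\dd t\lesssim_\beta\|D\|_{\cD}^p .
  \end{equation}
\end{proposition}

\begin{proof}
  Put $\theta:=\beta-1/p>0$ and $K:=2/(1-2^{-\theta})$. For $J\in\cD$ let
  \begin{equation*}
    m_J:=|J|^{1-\beta p}D(J)^p,\qquad\varphi_J(s,t):=\max\Big\{\frac{2\,|J\cap[s,t]|}{|J|}-1,\,0\Big\}.
  \end{equation*}
  The function $\varphi_J$ takes values in $[0,1]$ and equals $1$ if $J\subset[s,t]$. We define $\omega$ by
  \begin{equation}\label{eq:omega}
    \omega(s,t)^{\beta p}:=K^p\,(t-s)^{\beta p-1}\mu(s,t),\qquad\text{where}\quad\mu(s,t):=\sum_{J\in\cD}m_J\,\varphi_J(s,t).
  \end{equation}
  Each $\varphi_J$ is a control function, because $x\mapsto\max\{2x-1,0\}$ is continuous, convex and zero at $0$. Since $\sum_Jm_J\le\|D\|_{\cD}^p$, the series for $\mu$ converges uniformly, so $\mu$ is a control function with $\mu(0,1)\le\|D\|_{\cD}^p$. Up to a constant factor, $\omega$ is a weighted geometric mean of $t-s$ and $\mu(s,t)$. It is therefore a control function by H\"older's inequality, and $\omega(0,1)^\beta\le K\|D\|_{\cD}$.

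  To prove $D\le\omega^\beta$, we may assume by continuity that $s<t$ are dyadic rationals. Then the maximal dyadic subintervals of $[s,t]$ form a finite partition of $[s,t]$. At most two of them have any given length: among the dyadic subintervals of that length, all but the first and the last have their parent in $[s,t]$. For every dyadic $J\subset[s,t]$ we have $m_J\le\mu(s,t)$, that is, $D(J)\le|J|^\theta\mu(s,t)^{1/p}$. Sub-additivity now gives
  \begin{equation*}
    D(s,t)\le2\sum_{j:\ 2^{-j}\le t-s}2^{-j\theta}\mu(s,t)^{1/p}\le K(t-s)^\theta\mu(s,t)^{1/p}=\omega(s,t)^\beta .
  \end{equation*}

  Finally, let $\kappa:=(\alpha-\beta)p>0$. If $\varphi_J(s,t)\neq0$, then $[s,t]$ has length $h>|J|/2$ and contains the midpoint of $J$. For a given $h$, this confines $s$ to an interval of length $h$. Hence
  \begin{equation*}
    \iint_\Delta\frac{\omega(s,t)^{\beta p}}{(t-s)^{\alpha p+1}}\dd s\dd t
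    =K^p\sum_{J\in\cD}m_J\iint_\Delta\frac{\varphi_J(s,t)}{(t-s)^{2+\kappa}}\dd s\dd t
    \le K^p\sum_{J\in\cD}m_J\int_{|J|/2}^\infty\frac{\mathrm{d}h}{h^{1+\kappa}} .
  \end{equation*}
  The right-hand side equals $K^p2^\kappa\kappa^{-1}\sum_Jm_J|J|^{-\kappa}=K^p2^\kappa\kappa^{-1}\|D\|_{\cD}^p$.
\end{proof}

\begin{remark}
  For $\beta=\alpha$ no choice of $\omega$ achieves \eqref{eq:integrability}, which explains the difficulty with the $1/\alpha$-variation. Indeed, for $n\ge2$ let $f$ interpolate linearly between the values $0$ and $2^{-n\alpha}$, taken alternately at the multiples of $2^{-n}$, and let $D(s,t):=|f_t-f_s|$. Then $\|D\|_{\cD}^p=\sum_{j\ge0}2^{-j(1-\alpha)p}$ does not depend on $n$. But a control function with $D\le\omega^\alpha$ satisfies $\omega(s,t)\ge(t-s)/2$ whenever $t-s\ge2^{2-n}$, so the integral in \eqref{eq:integrability} tends to infinity with $n$.
\end{remark}

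\section{Continuity of the It\^o--Lyons map}\label{sec:ito}

Let $\X$ be a Sobolev rough path. Lemma~\ref{lem:dyadic} and \eqref{eq:domination}, with $D(s,t)=\|\X_{s,t}\|_{cc}$ and $\beta=\alpha$, show that $\X$ has finite $1/\alpha$-variation, as is known from \cite{Friz2006}. By Theorem~\ref{thm:classical} with $q=1/\alpha$, equation \eqref{eq:RDE} therefore has a unique solution $Y=:\Phi(y_0,V,\X)$ whenever $V\in\Lip^\gamma$ with $\gamma>1/\alpha$.

\begin{theorem}\label{thm:main}
  Let $\alpha\in(0,1)$, $p\in(1/\alpha,\infty)$, $\gamma>1/\alpha$ and $b,l>0$. For $i=1,2$ let $y_0^i\in\R^e$, $V^i\in\Lip^\gamma$ and $\X^i\in W^\alpha_p([0,1];G^{[1/\alpha]}(\R^d))$ satisfy
  \begin{equation*}
    \|\X^i\|_{W^\alpha_p}\le b\qquad\text{and}\qquad|V^i|_{\Lip^\gamma}\le l .
  \end{equation*}
  Then $Y^i:=\Phi(y^i_0,V^i,\X^i)$ belongs to $W^\alpha_p([0,1];\R^e)$, and with a constant $C=C(b,l,\gamma,\alpha,p)$,
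  \begin{equation}\label{eq:main}
    \|Y^1-Y^2\|_{W^\alpha_p}\le C\Big(|V^1-V^2|_{\Lip^{\gamma-1}}+|y^1_0-y^2_0|+\hat\rho_{W^\alpha_p}(\X^1,\X^2)\Big).
  \end{equation}
\end{theorem}

This contains \cite[Theorem~5.1]{Liu2021}, where the right-hand side has the further non-negative term $\rho_{\tilde V^\alpha_p}(\X^1,\X^2)$.

Before the proof, we combine the two signals and their difference into one sub-additive function. We adapt the familiar argument that $\max_k(k!\,|\pi_k(g)|)^{1/k}$ is a sub-additive homogeneous norm, cf.\ \cite[Chapter~7]{Friz2010}. Note that $\hat\rho_{W^\alpha_p}(\X^1,\X^2)$ is finite by \eqref{eq:norms} and Lemma~\ref{lem:dyadic}.

\begin{lemma}\label{lem:pair}
  Let $\|\X^i\|_{W^\alpha_p}\le b$ for $i=1,2$, and let $\eps>\hat\rho_{W^\alpha_p}(\X^1,\X^2)$. Then there is a continuous sub-additive function $D$, zero on the diagonal, such that $\|D\|_{\cD}\lesssim b+1$ and
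  \begin{equation}\label{eq:pair}
    \|\X^i_{s,t}\|_{cc}\le D(s,t),\qquad|\pi_k(\X^1_{s,t}-\X^2_{s,t})|\le\eps\,D(s,t)^k
  \end{equation}
  for $(s,t)\in\Delta$, $i=1,2$ and $1\le k\le N$.
\end{lemma}

\begin{proof}
  Set $a_0:=1$ and, for $1\le k\le N$,
  \begin{equation*}
    a_k(s,t):=|\pi_k(\X^1_{s,t})|+|\pi_k(\X^2_{s,t})|+\eps^{-1}|\pi_k(\X^1_{s,t}-\X^2_{s,t})| .
  \end{equation*}
  Let $A:=\max_{1\le k\le N}(k!\,a_k)^{1/k}$ and $D:=cA$, with $c$ from \eqref{eq:norms}. Then $D$ is continuous, vanishes on the diagonal and satisfies \eqref{eq:pair}. Moreover, by \eqref{eq:norms},
  \begin{equation*}
    D(J)^p\lesssim\|\X^1_J\|_{cc}^p+\|\X^2_J\|_{cc}^p+\sum_{k=1}^N\big(\eps^{-1}|\pi_k(\X^1_J-\X^2_J)|\big)^{p/k}.
  \end{equation*}
  We multiply by $|J|^{1-\alpha p}$ and sum over $J\in\cD$. Lemma~\ref{lem:dyadic} and the choice of $\eps$ give $\|D\|_{\cD}^p\lesssim b^p+N$.

  For sub-additivity, let $s\le u\le t$. By Chen's relation,
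  \begin{equation*}
    \pi_k(\X^i_{s,t})=\pi_k(\X^i_{s,u})+\pi_k(\X^i_{u,t})+\sum_{j=1}^{k-1}\pi_j(\X^i_{s,u})\otimes\pi_{k-j}(\X^i_{u,t}).
  \end{equation*}
  Write the $j$-th term of the sum as $g^i\otimes h^i$. Since $g^1\otimes h^1-g^2\otimes h^2=(g^1-g^2)\otimes h^1+g^2\otimes(h^1-h^2)$, its contribution to $a_k(s,t)$ is at most
  \begin{equation*}
    |g^1||h^1|+|g^2||h^2|+\eps^{-1}|g^1-g^2||h^1|+\eps^{-1}|g^2||h^1-h^2|\le a_j(s,u)\,a_{k-j}(u,t).
  \end{equation*}
  Consequently,
  \begin{equation*}
    k!\,a_k(s,t)\le k!\sum_{j=0}^ka_j(s,u)\,a_{k-j}(u,t)\le\sum_{j=0}^k\binom kjA(s,u)^jA(u,t)^{k-j}=\big(A(s,u)+A(u,t)\big)^k,
  \end{equation*}
  so $A$ and $D$ are sub-additive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Fix $q$, depending only on $\alpha,p,\gamma$, with
  \begin{equation*}
    1/\alpha<q<\min\{p,\gamma,N+1\},
  \end{equation*}
  and put $\beta:=1/q\in(1/p,\alpha)$. We have $[q]=N$, and a bound in $1/\alpha$-variation implies a bound in $q$-variation. Thus $Y^i$ is also a solution when $\X^i$ is regarded as a path of finite $q$-variation.

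  Let $\eps>\hat\rho_{W^\alpha_p}(\X^1,\X^2)$, take $D$ from Lemma~\ref{lem:pair}, and let $\omega$ be the control function of Proposition~\ref{prop:control}. By \eqref{eq:pair} and \eqref{eq:domination}, the hypotheses of Theorem~\ref{thm:classical} hold with an $M$ that depends on $b$ but not on $\eps$. Therefore
  \begin{equation*}
    |Y^1_{s,t}-Y^2_{s,t}|\lesssim_{b,l,\gamma}\big(|V^1-V^2|_{\Lip^{\gamma-1}}+|y^1_0-y^2_0|+\eps\big)\,\omega(s,t)^\beta,\qquad(s,t)\in\Delta .
  \end{equation*}
  We raise this to the power $p$ and integrate against $(t-s)^{-\alpha p-1}\dd s\dd t$. By \eqref{eq:integrability} and $\|D\|_{\cD}\lesssim b+1$,
  \begin{equation*}
    \|Y^1-Y^2\|_{W^\alpha_p}\lesssim_{b,l,\gamma}|V^1-V^2|_{\Lip^{\gamma-1}}+|y^1_0-y^2_0|+\eps .
  \end{equation*}
  Letting $\eps$ decrease to $\hat\rho_{W^\alpha_p}(\X^1,\X^2)$ proves \eqref{eq:main}. Comparing $Y^i$ with the constant solution for the vector field $0$ shows that $\|Y^i\|_{W^\alpha_p}<\infty$.
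\end{proof}

\begin{remark}
  The same control function shows that $\rho_{\tilde V^\alpha_p}\lesssim_b\hat\rho_{W^\alpha_p}$ for rough paths of Sobolev norm at most $b$, as anticipated in \cite[Remark~5.3]{Liu2021}. By definition,
  \begin{equation*}
    \rho_{\tilde V^\alpha_p}(\X^1,\X^2)=\max_{1\le k\le N}\,\sup_{\mathcal P}\bigg(\sum_{[u,v]\in\mathcal P}\frac{r_k(u,v)^{p/k}}{(v-u)^{\alpha p-1}}\bigg)^{k/p},
  \end{equation*}
  where $\mathcal P$ runs over the partitions of $[0,1]$ and $r_k(u,v)$ is the $\frac1{\alpha k}$-variation of $\pi_k(\X^1_{s,t}-\X^2_{s,t})$ on $[u,v]$. Take $\eps$ and $D$ as in Lemma~\ref{lem:pair}, and $\omega$ as in \eqref{eq:omega} with $\beta=\alpha$. Super-additivity gives $r_k\le\eps\,\omega^{\alpha k}$. Each summand above is then at most $\eps^{p/k}K^p\mu(u,v)$, so the sum is at most $\eps^{p/k}K^p\|D\|_{\cD}^p$. It remains to let $\eps$ decrease to $\hat\rho_{W^\alpha_p}(\X^1,\X^2)$.
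\end{remark}

\begin{thebibliography}{FKZK24}

\bibitem[FKZK24]{Friz2024}
P.~K. Friz, H.~Kern, and P.~Zorin-Kranich, \emph{Lipschitz estimates in the Besov settings for Young and rough differential equations}, arXiv:2407.11142 (2024).

\bibitem[FP18]{Friz2018}
P.~K. Friz and D.~J. Pr\"omel, \emph{Rough path metrics on a Besov--Nikolskii-type scale}, Trans. Amer. Math. Soc. \textbf{370} (2018), 8521--8550.

\bibitem[FS22]{Friz2022}
P.~K. Friz and B.~Seeger, \emph{Besov rough path analysis}, with an appendix by P.~Zorin-Kranich, J. Differential Equations \textbf{339} (2022), 152--231.

\bibitem[FV06]{Friz2006}
P.~K. Friz and N.~B. Victoir, \emph{A variation embedding theorem and applications}, J. Funct. Anal. \textbf{239} (2006), 631--637.

\bibitem[FV10]{Friz2010}
P.~K. Friz and N.~B. Victoir, \emph{Multidimensional stochastic processes as rough paths: theory and applications}, Cambridge Studies in Advanced Mathematics, vol.~120, Cambridge University Press, 2010.

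\bibitem[Gup26]{Gupta2026}
A.~Gupta, \emph{A direct approach to rough paths in time-weighted Besov spaces}, arXiv:2609.28548 (2026).

\bibitem[LPT20]{Liu2020}
C.~Liu, D.~J. Pr\"omel, and J.~Teichmann, \emph{Characterization of nonlinear Besov spaces}, Trans. Amer. Math. Soc. \textbf{373} (2020), 529--550.

\bibitem[LPT21]{Liu2021}
C.~Liu, D.~J. Pr\"omel, and J.~Teichmann, \emph{On Sobolev rough paths}, J. Math. Anal. Appl. \textbf{497} (2021), 124876; arXiv:2006.03322.

\bibitem[Lyo98]{Lyons1998}
T.~J. Lyons, \emph{Differential equations driven by rough signals}, Rev. Mat. Iberoamericana \textbf{14} (1998), 215--310.

\bibitem[PT16]{Promel2016}
D.~J. Pr\"omel and M.~Trabs, \emph{Rough differential equations driven by signals in Besov spaces}, J. Differential Equations \textbf{260} (2016), 5202--5249.

\end{thebibliography}

\end{document}
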